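\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor_2}

\begin{document}

\title{Multi-unit Auctions with Private Budgets\\ and the Bundling Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deterministic truthful auctions of $m$ identical units to bidders with private values and private budgets. We show that a two-bidder auction that allocates all units uses at most two allocations once the bids are large. If each bidder is able to win everything, the units are then sold as one bundle. This lets us settle the bundling conjecture of Borgs, Chayes, Immorlica, Mahdian and Saberi (2005) on two-unit auctions. The conjecture is false as stated, but it is true, for any number of bidders, whenever some bid exceeds a threshold. Our two-bidder theorem fails if even one unit may be left unsold.

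\medskip\noindent\textbf{Keywords:} Multi-Unit Auctions, Private Budgets, Bundling, Truthfulness
\end{abstract}

\section{Introduction}

Suppose that a publisher has a stock of identical advertising slots that expire tomorrow. Each advertiser states a value per slot and a cap on her total spending. The publisher wants honest statements and does not want slots to go to waste. One way to get both is the \emph{bundling auction}: offer all $m$ slots as a single lot, treat a value $v$ and a budget $b$ as a bid of $\min\{mv,b\}$, and charge the second price. This auction collects money from only one advertiser, however many are willing to pay.

Can the publisher divide the slots and still sell them all? Borgs et al.\ (2005) studied this question for two bidders and two units, under two axioms. \emph{Consumer sovereignty} says that each bidder can win all units by bidding enough. \emph{Independence of irrelevant alternatives} (IIA) says that the allocation does not change when a loser withdraws. They conjectured that bundling is essentially the only possibility: no truthful auction with these properties ever gives one unit to each bidder. They proved a weaker statement, which excludes auctions in which \emph{every} nonzero bid of the first bidder can lead to such a split.

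In this paper, we settle the conjecture by way of a theorem that needs neither axiom and holds for every $m$. A truthful auction that allocates all units between two bidders has at most two allocations at large bids (Theorem~\ref{th:two}). With consumer sovereignty, these are the two ways of awarding the whole bundle (Theorem~\ref{th:cs}).

The idea is to compute the price of the whole supply in two ways. It is the smallest budget with which a bidder can shut her rival out. It is also an integral, over the bidder's possible values, of the quantity that the rival keeps. Now cut the rival's budget to what she needs for the smallest quantity that she ever receives. By the first description the price does not move, so by the second she can still afford all her larger purchases. Applying this observation to the two bidders in turn shows that the smallest quantity grows with the bids, until it is the whole supply.

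There are three consequences for the conjecture. First, it is true for any number of bidders as soon as one bid is large. It is true at all bids if there is no reserve price and no unit is free (Theorem~\ref{th:conj}). Second, these qualifications are necessary, so the conjecture as stated is false (Example~\ref{ex:low}). Third, the obstacle is selling out rather than the two axioms. With more units than bidders, the axioms allow splits at all scales, at the cost of one unsold unit (Proposition~\ref{pr:spare}). We also prove bundling at large bids for any numbers of bidders and units when the auction sells out, satisfies consumer sovereignty, and never turns a winner into a loser when a rival withdraws (Theorem~\ref{th:many}).

Section 2 gives the model, and Section 3 proves the two-bidder theorems. Section 4 treats the conjecture and auctions with more bidders. Section 5 lists the questions that remain open.

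\subparagraph{Related Literature}

The closest work is Borgs et al.\ (2005). The model, the two axioms and the description of a truthful auction by price menus are theirs. They also give a randomized auction with asymptotically optimal revenue, which may leave units unsold. Their impossibility theorem follows from Theorem~\ref{th:conj}.

Dobzinski et al.\ (2012) adapt the clinching auction of Ausubel (2004) to public budgets, where it is truthful and Pareto optimal and so allocates every unit. They prove that no deterministic auction has both properties when budgets are private. Theorem~\ref{th:cs} implies this impossibility for indivisible units, and it uses only two weak consequences of Pareto optimality. Bhattacharya et al.\ (2010) avoid the impossibility for a divisible good by randomizing payments. Related impossibilities are due to Lavi and May (2012), D\"utting et al.\ (2015), Baisa (2020) and Zhang et al.\ (2026). All of them impose a form of Pareto optimality, whereas we do not restrict which bidder receives the units.

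Our main theorem is in the tradition of Roberts (1979). For quasi-linear bidders, two-player auctions that allocate everything are studied by Lavi et al.\ (2003) and by Dobzinski and Nisan (2015). In that setting the Vickrey auction can reach every division of the units. Mu'alem (2014) gives monotonicity conditions for truthfulness with private budgets. The integral formula that we use is Myerson's (1981).

\section{The Model and Price Menus}

There are $m\ge2$ identical indivisible units and $n\ge2$ bidders. A bid is a pair $\theta=(v,b)$ of a value per unit and a budget. Either both entries are positive, or the bid is $(0,0)$ and the bidder is \emph{absent}. The \emph{level} of a bid is $\min\{v,b\}$. A bidder of type $(v,b)$ who gets $k$ units for a payment $p\le b$ has utility $kv-p$, and she never wants to pay more than $b$. An auction deterministically maps bids to quantities $x_i$ with $\sum_i x_i\le m$, and to payments between zero and the stated budgets.

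\begin{definition}
An auction is \emph{truthful} if no bidder gains from a misreport whose payment she can afford. It is \emph{truthful up to ties} if this holds for all misreports except possibly those that raise her payment to exactly her budget.
\end{definition}

The bundling auction is only truthful up to ties: if two bidders have equal budgets and large values, the loser gains by overstating her budget. All our theorems assume only truthfulness up to ties, and all the auctions that we construct are truthful.

\begin{definition}
An auction satisfies \emph{consumer sovereignty} if, whatever her rivals bid, each bidder has a positive bid that wins all $m$ units. It satisfies \emph{IIA} if the allocation is unchanged when a bidder who gets nothing switches to $(0,0)$. It \emph{sells out above $K_0\ge0$} if it allocates all $m$ units whenever some bid has level greater than $K_0$.
\end{definition}

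We will test an auction with the bids
\[
\val{v}=(v,mv)\qquad\text{and}\qquad [b]=(b,b).
\]
The first is limited only by its value and the second only by its budget. We write $(v,b)\prec(v',b')$ if $v<v'$ and $\min\{b,mv\}<b'$.

\begin{proposition}\label{pr:menu}
In an auction that is truthful up to ties, fix the bids of all bidders but one. Let $x(\theta)$ be the quantity that she gets with the positive bid $\theta$. There are prices $0=P(0)\le\dots\le P(m)\le P(m+1)=\infty$ with the following properties.
\begin{itemize}
\item[(i)] If $x(v,b)=k$, then she pays $P(k)\le b$, and $P(k)<P(k+1)$. Moreover, $kv-P(k)\ge k'v-P(k')$ whenever $k'<k$ or $P(k')<b$.
\item[(ii)] If $x(v,b)=k$, $v'>v$ and $b'>P(k)$, then $x(v',b')\ge k$. In particular, $\theta\prec\theta'$ implies $x(\theta)\le x(\theta')$.
\item[(iii)] Every bid of level greater than $P(k)$ gets at least $k$ units. Hence $P(k)=\inf\{b:x([b])\ge k\}$.
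\item[(iv)] If $g$ is the largest quantity that she can get, then
\[
P(g)=\int_0^\infty\big(g-x(\val u)\big)\,du .
\]
\end{itemize}
\end{proposition}

\begin{proof}
In the Appendix.
\end{proof}

\section{Selling Out to Two Bidders}

Throughout this section there are two bidders with positive bids. The auction is truthful up to ties and sells out above $K_0$. We write $P(k\mid\theta)$ for the prices of bidder 1 when bidder 2 bids $\theta$, and $Q(k\mid\theta)$ for the prices of bidder 2 when bidder 1 bids $\theta$. Every statement has a mirror image with the bidders exchanged, which we use freely.

\subsection{The Contested Block}

Let $\theta\prec\theta'$ be bids of bidder 2 with levels above $K_0$. Since the auction sells out, Proposition~\ref{pr:menu}(ii) and (iii) give
\begin{equation}\label{eq:mono}
x_1(\theta_1,\theta)\ge x_1(\theta_1,\theta')\ \text{ for all }\theta_1,
\qquad P(k\mid\theta)\le P(k\mid\theta')\ \text{ for all }k.
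\end{equation}

\begin{proposition}\label{pr:block}
There are $K_1\ge K_0$ and integers $g_1,g_2$ such that, against any bid of level above $K_1$, the largest quantity that bidder $i$ can get is $g_i$. Under consumer sovereignty we can take $K_1=K_0$ and $g_1=g_2=m$.
\end{proposition}

\begin{proof}
Among bids of level above $K_0$, let $(v,b)$ minimize the largest quantity available to the rival. Every $\theta$ of level above $\max\{v,b\}$ satisfies $(v,b)\prec\theta$, so by (\ref{eq:mono}) it is also a minimizer. The last claim is immediate.
\end{proof}

Fix any $E>K_1$, and call a bid \emph{high} if its level is at least $E$. Let $M=g_1+g_2-m$, and define the \emph{share} of bidder $i$ as $y_i=x_i-(g_i-M)$. When both bids are high, the shares lie in $\{0,\dots,M\}$ and add up to $M$. So the bidders contest a block of $M$ units. A bidder \emph{takes the block} if her share is $M$, and two bids \emph{split} if both shares are positive. Our goal is to exclude splits at large bids. There is nothing to prove if $M\le1$, so we assume $M\ge2$.

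For a high bid $\theta$, let $p(k\mid\theta)=P(g_1-M+k\mid\theta)$ be the price of share $k$ for bidder 1, and let $c(\theta)=p(M\mid\theta)$ be her price for the block. The corresponding prices for bidder 2 are $q(k\mid\theta)$ and $d(\theta)$. We call a bid $\theta$ of bidder 2 \emph{pure} if $p(1\mid\theta)=c(\theta)$. By Proposition~\ref{pr:menu}(i), no bid splits with a pure bid.

The bid $[E]$ gets a nonnegative share against every high $\theta$, so $p(0\mid\theta)\le E$. Hence, by Proposition~\ref{pr:menu}(i), against a high bid,
\begin{equation}\label{eq:pay}
\text{a bid with value $v$ that gets share $k\ge0$ pays at most $kv+E$.}
\end{equation}

To keep track of how large bids must be, let $N=10m$, $L_0=E$, and
\[
L_{r+1}=2\max\big\{NL_r,\ c([NL_r]),\ d([NL_r])\big\}.
\]
A bid of level at least $L_{r+1}$ takes the block against $[NL_r]$. Also, $\val v\prec[NL_r]$ when $v\le 2L_r$. Therefore
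\begin{align}
p(1\mid\theta)&\ge NL_r &&\text{if $\theta$ has level at least }L_{r+1},\label{eq:grow}\\
c(\val v)&<L_{r+1} &&\text{if }E\le v\le 2L_r.\label{eq:bound}
\end{align}

\subsection{Bids with Slack Budgets}

We first study profiles $(\val u,\val v)$. The letter $u$ always denotes a value of bidder 1, and $v$ a value of bidder 2. We abbreviate $c(v)=c(\val v)$ and $d(u)=d(\val u)$, and we call $v$ pure if $\val v$ is pure. For $v\ge E$ and $1\le k\le M$, let
\[
t_k(v)=\inf\{u>0: y_1(\val u,\val v)\ge k\},
\]
and define $s_k(u)$ for bidder 2 in the same way. These thresholds are nondecreasing in $k$ and in the rival's value. Proposition~\ref{pr:menu}(iv) and (i) give
\begin{equation}\label{eq:thr}
c(v)\ge\sum_{k=1}^M t_k(v),\qquad t_1(v)\ge \frac{p(1\mid\val v)}{m}.
\end{equation}
A value $v>E$ is \emph{regular} if the nondecreasing function $c$ is continuous at $v$. Likewise, $u>E$ is regular if $d$ is continuous at $u$. All but countably many values above $E$ are regular.

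\begin{definition}
If $c(v)>E$, the \emph{gap} of $v$ is
\[
j_2(v)=M-\max\{k\ge0:p(k\mid\val v)<c(v)\}\in\{1,\dots,M\}.
\]
The gap $j_1(u)$ is defined symmetrically.
\end{definition}

Against $\val v$, bidder 1 never gets a share strictly between $M-j_2(v)$ and $M$. So the top $j_2(v)$ of the thresholds $t_k(v)$ coincide, and $v$ is pure exactly when $j_2(v)=M$. The next proposition is the main step. It says that a bidder never pays much more for the whole block than her value for a quantity equal to her gap.

\begin{proposition}\label{pr:key}
Let $u$ and $v$ be regular, with $c(v)>E$. If $\val v$ takes the block against $\val u$, then $d(u)\le j_2(v)\,v+E$.
\end{proposition}

\begin{proof}
Write $j=j_2(v)$. Let $v<v'<v''$, and consider the high bid $\theta=(v',\,jv'+E)$ of bidder 2.

We first show that $c(\theta)\ge c(v)$. Take any $b$ with $\max\{E,p(M-j\mid\val v)\}<b<c(v)$. Against $\val v$, the bid $[b]$ gets share $M-j$. So $\val v$ gets share $j$, and by (\ref{eq:pay}) it pays at most $jv+E$. By Proposition~\ref{pr:menu}(ii), $\theta$ gets share at least $j$ against $[b]$. Thus $[b]$ does not take the block against $\theta$, which implies $c(\theta)\ge b$. Now let $b$ increase to $c(v)$.

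Since $\theta\prec\val{v''}$, the function
\[
f(u')=x_1(\val{u'},\theta)-x_1(\val{u'},\val{v''})
\]
is nonnegative for all $u'>0$, by (\ref{eq:mono}). Proposition~\ref{pr:menu}(iv) gives
\[
\int_0^\infty f(u')\,du'=c(v'')-c(\theta)\le c(v'')-c(v).
\]

Suppose that $d(u)>jv+E$. As $u$ is regular, there is $\delta>0$ with $u-\delta>E$ and $d(u-\delta)>jv+E$. Let $v''$ be close to $v$, and let $u'\in[u-\delta,u]$. Then $\theta$ cannot afford the block against $\val{u'}$, whereas $\val{v''}$ takes it by monotonicity. So $f\ge1$ on this interval, and $\delta\le c(v'')-c(v)$. The right side tends to zero as $v''$ decreases to the regular value $v$, which is a contradiction.
\end{proof}

Call $v$ \emph{admissible} if it is regular and $t_1(v)>E$, and similarly for $u$. By (\ref{eq:thr}), an admissible value has a well-defined gap.

\begin{proposition}\label{pr:start}
For one of the bidders, there is a nonempty open interval in $(E,L_m)$ in which every regular value is admissible and pure.
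\end{proposition}

\begin{proof}
Let $v$ be admissible and let $h=\min\{j_2(v),M-1\}$. The top $h$ thresholds coincide, so (\ref{eq:thr}) gives
\[
c(v)\ge h\,t_M(v)+t_1(v)>h\,t_M(v)+E .
\]
Let $u>t_M(v)$ be regular. Then $\val u$ takes the block against $\val v$. Hence $s_1(u)\ge v>E$, and $u$ is admissible. If $u$ is close enough to $t_M(v)$, the mirror image of Proposition~\ref{pr:key} gives
\[
hu+E<c(v)\le j_1(u)\,u+E .
\]
Thus all regular values in an interval just above $t_M(v)$ have gap at least $\min\{j_2(v)+1,M\}$.

Start from a regular $v\in(L_1,2L_1)$, which is admissible by (\ref{eq:grow}) and (\ref{eq:thr}). Apply the step above $M-1$ times, alternating between the bidders. In the last interval every regular value has gap $M$. By (\ref{eq:bound}) and $t_M(v)\le c(v)$, the interval produced in step $r$ can be taken below $L_{r+1}$. So the last one lies below $L_M\le L_m$.
\end{proof}

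Next we show that splits cannot reappear above this interval.

\begin{proposition}\label{pr:flat}
Every regular $v\ge L_{m+1}$ has $t_1(v)=t_M(v)$, and every regular $u\ge L_{m+1}$ has $s_1(u)=s_M(u)$.
\end{proposition}

\begin{proof}
By symmetry, suppose that the interval of Proposition~\ref{pr:start} belongs to bidder 1, and let $u_0$ be a regular value in it. Let $S$ be the set of pairs $(u,v)$ of regular values such that $u>u_0$ and $\val u$ splits with $\val v$. We claim that $S$ is empty.

Otherwise, let $u^*$ and $v^*$ be the infima of the two coordinates over $S$. Pure values do not split, so $u^*>u_0>E$. By monotonicity, $v^*\ge s_1(u_0)>E$. If $(u,\hat v)$ and $(\hat u,v)$ lie in $S$, with $u\le\hat u$ and $v\le\hat v$, then
\[
0<y_1(\val u,\val{\hat v})\le y_1(\val u,\val v)\le y_1(\val{\hat u},\val v)<M,
\]
so $(u,v)\in S$. Hence $S$ has points arbitrarily close to $(u^*,v^*)$.

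Choose $(u,v)\in S$ and regular values $u'\in(u_0,u^*)$ and $v'\in(E,v^*)$, with $u,u'$ within $\varepsilon$ of $u^*$ and $v,v'$ within $\varepsilon$ of $v^*$. None of $(u',v)$, $(u,v')$ and $(u',v')$ lies in $S$. By monotonicity, $\val v$ takes the block against $\val{u'}$, and $\val u$ takes the block against $\val{v'}$. Since $\val u$ and $\val v$ split, we have $c(v)\ge t_M(v)\ge u>E$ and likewise $d(u)>E$, and both gaps are at most $M-1$. Proposition~\ref{pr:key} gives
\[
d(u')\le(M-1)v+E,\qquad c(v')\le(M-1)u+E .
\]
At $(\val{u'},\val{v'})$ one of the bidders takes the block.
\begin{itemize}
\item If it is bidder 1, then $s_1(u')\ge v'$, so $Mv'\le d(u')\le(M-1)v+E$.
\item If it is bidder 2, then $t_1(v')\ge u'$, so $Mu'\le c(v')\le(M-1)u+E$.
\end{itemize}
Both cases are impossible for small $\varepsilon$, because $u^*,v^*>E$. This proves the claim.

Now let $u\ge L_{m+1}$ be regular. A regular value strictly between $s_1(u)\ge s_1(u_0)>E$ and $s_M(u)$ would give a point of $S$, so the two thresholds are equal. Finally, let $v\ge L_{m+1}$ be regular. By (\ref{eq:bound}), $v>d(u_0)\ge s_M(u_0)$, so $t_1(v)\ge u_0$. A regular value strictly between $t_1(v)$ and $t_M(v)$ would again give a point of $S$.
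\end{proof}

We denote these common thresholds by $t(v)$ and $s(u)$. Against such a bid, even the smallest positive share is expensive.

\begin{proposition}\label{pr:dear}
Every regular $v\ge L_{m+2}$ has $p(1\mid\val v)\ge M\,t(v)$.
\end{proposition}

\begin{proof}
By (\ref{eq:grow}) and (\ref{eq:thr}), $t(v)>L_{m+1}$. Take a regular $u\in(L_{m+1},t(v))$. Then $\val v$ takes the block against $\val u$, and $E<s(u)\le v$. If $s(u)=v$, let $v'=v$. Otherwise let $v'<v$ be a regular value slightly above $s(u)$. In both cases $\val{v'}$ takes the block against $\val u$, so $c(v')\ge Mu>E$. We also have $(M-1)v'+E<Ms(u)\le d(u)$. By Proposition~\ref{pr:key}, $v'$ is pure. Therefore
\[
p(1\mid\val v)\ge p(1\mid\val{v'})=c(v')\ge Mu .
\]
Now let $u$ increase to $t(v)$.
\end{proof}

\subsection{Bids with Binding Budgets}

We now pass to bids that are limited by their budgets. The first step says that a moderate shift in both budgets turns a positive share into the whole block.

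\begin{proposition}\label{pr:shift}
Consider profiles $(\theta_1,\theta_2)$ and $(\theta_1',\theta_2')$ with budgets $(a,b)$ and $(a',b')$. Suppose that each of the four bids has a budget of at least $mL_{m+2}$, and a value of at least its budget divided by $M$. If $a'>a+E$, $b'<b-E$ and $y_1(\theta_1,\theta_2)>0$, then $y_1(\theta_1',\theta_2')=M$.
\end{proposition}

\begin{proof}
Suppose not. Choose regular $u$ and $v$ with
\[
a<Mu<a'-E,\qquad b'<Mv<b-E .
\]
If $\val u$ took the block against $\theta_2'$, it would pay at most $Mu+E<a'$. Then $\theta_1'$ would take the block as well, by Proposition~\ref{pr:menu}(ii). So $\theta_2'$ gets a positive share against $\val u$. Proposition~\ref{pr:dear} gives $Ms(u)\le b'$, and hence $s(u)<v$.

In the same way, $\theta_2$ does not take the block against $\theta_1$, so neither does $\val v$. Thus $\theta_1$ gets a positive share against $\val v$, which gives $Mt(v)\le a$ and $t(v)<u$. Both bidders therefore take the block at $(\val u,\val v)$, which is impossible.
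\end{proof}

For $b\ge NE$, define the \emph{lean} bid
\[
\lambda(b)=\Big(\frac{b}{M-1/2},\ b\Big).
\]
Its level is at least $b/m$. It values $M-1$ units at well below its budget and $M$ units at more than its budget. By (\ref{eq:pay}) and Proposition~\ref{pr:menu}(i), it has two properties against any high bid.
\begin{itemize}
\item[(A)] If it splits, it pays at most $b-b/(2M-1)+E<b-4E$.
\item[(B)] If the block costs less than $b$, it gets a positive share.
\end{itemize}

\begin{proposition}\label{pr:lean}
Let $b\ge mL_{m+3}$. Then $c(\lambda(b))\le p(1\mid\lambda(b))+2E$, and no lean bid splits with $\lambda(b)$.
\end{proposition}

\begin{proof}
If the inequality fails, choose $a$ and $a'>a+E$ strictly between $p(1\mid\lambda(b))$ and $c(\lambda(b))$. By (\ref{eq:grow}), $a\ge mL_{m+2}$. Both $[a]$ and $[a']$ split with $\lambda(b)$. By (A), $q(1\mid[a'])<b-4E$, so $[b-2E]$ gets a positive share against $[a']$. This contradicts Proposition~\ref{pr:shift} for the profiles $([a],\lambda(b))$ and $([a'],[b-2E])$.

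Now suppose that a lean bid $\lambda(a)$ splits with $\lambda(b)$. By (A), it pays less than $a-4E$. The block costs at most $2E$ more, so its price is below $a$. Since the value of $\lambda(a)$ exceeds $2E$, it strictly prefers the block. This contradicts Proposition~\ref{pr:menu}(i).
\end{proof}

\begin{proposition}\label{pr:compare}
Let $b\ge mL_{m+3}$ be a continuity point of the nondecreasing function $p(1\mid[\,\cdot\,])$. Then $c([b])\le c(\lambda(b'))$ for every $b'>b$.
\end{proposition}

\begin{proof}
Write $p=p(1\mid[b])$. Since $c(\lambda(b'))$ is nondecreasing in $b'$, we may assume that $p(1\mid[b''])<p+E$ for some $b''>b'$. As $\lambda(b')\prec[b'']$, Proposition~\ref{pr:lean} gives $c(\lambda(b'))<p+3E$.

Take any $a$ strictly between $c(\lambda(b'))$ and $p+3E$. By (\ref{eq:grow}), $a\ge NE$. By (B) and Proposition~\ref{pr:lean}, $\lambda(a)$ takes the block against $\lambda(b')$. So $\lambda(b')$ gets share zero, and (B) implies $d(\lambda(a))\ge b'>b$. Hence $[b]$ cannot afford the block against $\lambda(a)$, and $\lambda(a)$ gets a positive share against $[b]$. It pays at least $p>a-3E$, so by (A) it takes the block. Therefore $c([b])\le a$. Now let $a$ decrease to $c(\lambda(b'))$.
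\end{proof}

\subsection{Bundling}

We can now prove our main result.

\begin{theorem}\label{th:two}
Suppose that an auction of $m$ units to two bidders is truthful up to ties and sells out above some $K_0$. Then there are a number $K$ and integers $g_1,g_2$ such that the allocation is $(g_1,m-g_1)$ or $(m-g_2,g_2)$ whenever both bids have level at least $K$.
\end{theorem}

\begin{proof}
If $M\le1$, take $K=E$. Otherwise take $K=L_{m+5}$. We show that every bid $\theta$ of level at least $K$ is pure.

Suppose that $p(1\mid\theta)<c(\theta)$, and let $a$ lie strictly between these prices. By (\ref{eq:grow}), $a\ge L_{m+4}$. Avoiding countably many points, we can choose $a$ so that it is a continuity point of $q(1\mid[\,\cdot\,])$, and so that the nondecreasing function $c([\,\cdot\,])$ takes the value $a$ at most once.

The bid $[a]$ splits with $\theta$, so $q(1\mid[a])<d([a])$. Every $b$ strictly between these two prices is at least $mL_{m+3}$, by (\ref{eq:grow}). Moreover $[b]$ splits with $[a]$, so $c([b])\ge a$. Choose such a $b$ that is a continuity point of $p(1\mid[\,\cdot\,])$ and has $c([b])>a$.

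Now take $a'\in(a,c([b]))$ and $b'\in(b,d([a]))$. Proposition~\ref{pr:compare} and its mirror image give
\[
c(\lambda(b'))\ge c([b])>a',\qquad d(\lambda(a'))\ge d([a])>b'.
\]
Neither bidder can afford the block at $(\lambda(a'),\lambda(b'))$. So these two lean bids split, contrary to Proposition~\ref{pr:lean}.
\end{proof}

We say that \emph{no unit is free} if a winner pays a positive amount whenever she and at least one rival have positive bids.

\begin{theorem}\label{th:cs}
Suppose in addition that the auction satisfies consumer sovereignty. Then there is $K$ such that one bidder gets all $m$ units whenever at least one of the two positive bids has level at least $K$. If moreover $K_0=0$ and no unit is free, then one bidder gets all $m$ units at every profile of positive bids.
\end{theorem}

\begin{proof}
Here $M=m$, and shares are quantities. Against a pure bid the rival gets $0$ or $m$ units, whatever positive bid she makes. This gives the first claim with $K=L_{m+5}$.

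For the second claim, $E$ can be any positive number, so it suffices to show that $L_{m+5}\to0$ as $E\to0$. This follows from the recursion for $L_r$ once we know that $c([L])$ and $d([L])$ tend to zero with $L$. Suppose instead that $c([L])>\delta>0$ for all $L>0$. Then $[L]$ wins at least one unit against $[\delta]$ for every $L$. So $Q(1\mid[\delta])=0$, and a unit is free. The argument for $d$ is symmetric.
\end{proof}

If both bidders face the same price function, the price against a pure bid $\theta=(v,b)$ must be $\min\{mv,b\}$. Otherwise both would win, or both would lose, at the profile $(\theta,\theta)$. In that case we obtain exactly the prices of the bundling auction.

Theorem~\ref{th:cs} also implies the impossibility of Dobzinski et al.\ (2012) for indivisible units. A Pareto optimal auction sells out. In it, a bid $(u,2mu)$ with $u$ above the rival's value wins every unit, since its unspent budget could otherwise buy one more from the rival. So consumer sovereignty holds, and the bundle costs at least $mv$ against $(v,2mv)$. For large $v$, the bid $(2v,3v/2)$ then gets nothing against $(v,2mv)$. This is not Pareto optimal, because she could buy a unit from the rival at price $v$.

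\section{More Bidders and the Bundling Conjecture}

The threshold in Theorem~\ref{th:cs} cannot be removed. The following auction refutes the conjecture of Borgs et al.\ (2005) as stated, even though it always allocates both units.

\begin{example}\label{ex:low}
Let $n=m=2$. A bid has rank $0$ if its level is below $1$. It has rank $1$ if its level is at least $1$ and $b<2$. Otherwise its rank is $\lfloor\min\{2v,b\}\rfloor\ge2$. Each bidder gets her best affordable option from the menu below, with ties broken toward the larger quantity.
\begin{center}
\begin{tabular}{c|l}
rival's rank & options other than getting nothing\\ \hline
$0$ & one unit for $0$, or two units for $1$\\
$1$ & one unit for $1$, or two units for $2$\\
$\ell\ge2$ & two units, for $\ell$ to bidder 1 and for $\ell+1$ to bidder 2
\end{tabular}
\end{center}
The auction is truthful and satisfies consumer sovereignty. If the ranks differ, the higher rank gets both units. Equal ranks of at least $2$ give both units to bidder 1. Equal ranks of $0$ or $1$ give one unit to each bidder. The rival of a loser has positive rank, so she still gets both units if the loser withdraws, and IIA holds. The construction also applies to bids with one zero entry.

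If we use the second menu against rank $0$ as well, then no unit is free, but low bids leave units unsold. Truthfulness and both axioms still hold, and two bids of rank $1$ still split. So both extra hypotheses in the last sentence of Theorem~\ref{th:cs} are needed.
\end{example}

Apart from such effects at low bids, the conjecture is true, and for any number of bidders. In the proofs below, a \emph{pair auction} is the two-bidder auction obtained when all other bidders are absent.

\begin{theorem}\label{th:conj}
Suppose that an auction of two units to $n\ge2$ bidders is truthful up to ties and satisfies consumer sovereignty and IIA. Then there is $K$ such that one bidder gets both units whenever some bid has level at least $K$. Suppose further that no unit is free, and that a bidder whose rivals are all absent gets both units with any positive bid. Then one bidder gets both units whenever some bid is positive.
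\end{theorem}

\begin{proof}
We first show that for every $L>0$ there is $L'>L$ such that a bid of level at least $L'$ wins both units when all rivals have level at most $L$. Let every rival bid $[3L]$. By consumer sovereignty, the bidder wins both units if her level is large enough. Each rival then faces a price of at least $3L$ for one unit, so she would also lose with any positive bid of level at most $L$. By IIA, the allocation is the same with that bid, with $[3L]$, and with $(0,0)$. Changing the rivals' bids one at a time proves the claim.

In particular, there is $A>0$ such that a lone bidder of level at least $A$ wins both units. Consider a pair auction in which both levels are at least $A$. Either each bidder gets one unit, or one of them loses and, by IIA, the other gets both. With the claim for $L=A$, this shows that every pair auction sells out above some $K_0$. By Theorem~\ref{th:cs}, there is $L\ge A$ such that no pair auction gives one unit to each of its bidders when one level is at least $L$. Let $K=L'$ be given by the claim.

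Now suppose that bidder $i$ has level at least $K$, and let all losers other than $i$ withdraw. By IIA, the allocation is unchanged. If all remaining rivals have level at most $L$, then $i$ wins both units. Otherwise some winner $k$ has level above $L$. Suppose that $k$ gets only one unit, and let $i$ withdraw too if she is a loser. At most one rival of $k$ is then present, and any such rival is a winner. This contradicts the choice of $A$ or of $L$.

Under the further assumptions, the same reasoning shows that pair auctions sell out above $0$, so by Theorem~\ref{th:cs} they never split. Some present bidder wins, since otherwise we could let all but one withdraw and obtain a lone loser. Letting all losers withdraw shows, as before, that she wins both units.
\end{proof}

With two units, the axioms force pair auctions to sell out. With more units they do not, and a single unsold unit changes the answer.

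\begin{proposition}\label{pr:spare}
If $m>n\ge2$, there is a truthful auction that satisfies consumer sovereignty and IIA, leaves at most one unit unsold when all bids are positive, and gives every bidder at least one unit whenever they all submit the same positive bid.
\end{proposition}

\begin{proof}
In the Appendix.
\end{proof}

Thus even the weaker statement proved by Borgs et al.\ (2005) fails for three units. Theorem~\ref{th:two} also fails if one unit may go unsold, since this auction has at least three allocations at arbitrarily large bids.

When the auction does sell out, bundling extends to all $n$ and $m$ under a weak form of population monotonicity (Thomson 1983).

\begin{theorem}\label{th:many}
Suppose that an auction of $m$ units to $n\ge2$ bidders is truthful up to ties, satisfies consumer sovereignty, sells out above some $K_0$, and gives nothing to absent bidders. Suppose also that a winner remains a winner when a rival withdraws. Then there is $K$ such that one bidder gets all $m$ units whenever some bid has level at least $K$.
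\end{theorem}

\begin{proof}
Theorem~\ref{th:cs} applies to every pair auction. Let $L>K_0$ be a threshold that works for all of them. Choose $K\ge L$ so that, in every pair auction, a bid of level at least $K$ wins all units against $[mL]$. A single unit then costs its rival at least $mL$, so every bid of level below $L$ loses against it.

Suppose that bidder $i$ has level at least $K$ and that there are two or more winners. Some winner has level at least $L$. This is clear if $i$ wins. If she does not, let everyone withdraw except $i$ and one winner. That winner still wins, so her level is at least $L$. Now return to the original profile, and keep only a winner of level at least $L$ and one other winner. Both still win, contrary to the choice of $L$.
\end{proof}

The cost to the seller is large. If all bidders bid $(K,K)$, such an auction raises at most $K$, whereas a price of $K$ per unit raises $K\min\{n,m\}$.

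The last hypothesis of Theorem~\ref{th:many} cannot simply be dropped. Write $\fl t$ for the largest number $2^k\le t$ with $k\in\mathbb Z$, and let $\fl 0=0$.

\begin{example}\label{ex:three}
Let $n=3$, $m=2$ and $\ell_i=\fl{\min\{2v_i,b_i\}}$. If $\max\{\ell_1,\ell_2\}>\ell_3$, the larger of the two gets both units, with ties going to bidder 1. Otherwise, if $\ell_3>0$ and bidders 1 and 2 both have level at least $\ell_3$, they get one unit each. In the remaining case bidder 3 gets both units, if she is present.

This allocation comes from menus, so the auction is truthful. If $\ell_2>\ell_3$, bidder 1 is offered two units for $\ell_2$. If $\ell_2\le\ell_3$, she is offered two units for $2\ell_3$, and also one unit for $\ell_3$ when bidder 2 has level at least $\ell_3$. Bidder 2's menu is symmetric, except that she pays $2\ell_1$ when $\ell_1>\ell_3$. Bidder 3 is offered two units at the infimum of her winning values of $\ell_3$. All the other hypotheses of Theorem~\ref{th:many} hold, yet the units are split whenever all three bidders bid $(2^k,2^k)$.
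\end{example}

\section{Conclusion and Discussion}

We have shown that two bidders with private budgets can contest only a single block of units in a truthful auction that sells out. For the bundling conjecture this gives three conclusions: (i) it fails at low bids; (ii) it holds above a threshold for any number of bidders; and (iii) it has no analogue when there are more units than bidders, unless the auction is required to sell out.

Two extensions remain open. The first is a perfectly divisible good. Proposition~\ref{pr:start} relies on the gap being an integer, so that it reaches the whole block in finitely many steps. We do not know whether a divisible good can be sold out with splits at all scales.

The second concerns three or more bidders and three or more units. We do not know whether IIA can replace the monotonicity hypothesis in Theorem~\ref{th:many}. Nor do we know whether consumer sovereignty and IIA alone force bundling at large bids when $3\le m\le n$, which is the range not covered by Theorem~\ref{th:conj} or Proposition~\ref{pr:spare}.

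\section{Appendix}

\subsection{Proof of Proposition \ref{pr:menu}}

Consider the quantities that the bidder gets with positive bids. Each has a single price, since a type that paid more could switch to the cheaper report. These prices are strictly increasing, since otherwise a type could get more units without paying more. The lowest price is zero, because budgets can be arbitrarily small. Let $P(k)$ be the lowest price of a quantity that is at least $k$, and let $P(k)=\infty$ if there is none.

\begin{itemize}
\item[(i)] Whenever $P(k')$ is finite, some report gets at least $k'$ units for $P(k')$. If $k'<k$, this payment is no larger than the truthful one. If $P(k')<b$, it is below the budget. In both cases truthfulness up to ties gives the inequality. The other claims follow from the definition of $P$.

\item[(ii)] Suppose that $x(v',b')=k'<k$. Applying (i) to both bids gives
\[
(k-k')v'\le P(k)-P(k')\le(k-k')v,
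\]
a contradiction. The statement about $\prec$ follows because $P(k)\le\min\{b,mv\}$, by (i) with $k'=0$.

\item[(iii)] Suppose that the level exceeds $P(k)$ and the bidder gets fewer than $k$ units. Moving to $k$ units costs less than her budget and gains at least $v-P(k)>0$, contrary to (i). Conversely, $x([b])\ge k$ implies $P(k)\le b$.

\item[(iv)] Every option with positive utility at value $u$ costs less than $mu$. So $x(\val u)$ attains the maximum in $U(u)=\max_k\,(ku-P(k))$. The function $U$ is convex, $U(0)=0$, and $U'(u)=x(\val u)$ almost everywhere. For large $u$ we have $U(u)=gu-P(g)$, which gives the formula. \qed
\end{itemize}

\subsection{Proof of Proposition \ref{pr:spare}}

Fix integers $r_i\ge1$ with $\sum_i r_i=m-1$, so that $r_i+2\le m$ for every $i$. Define
\[
\omega_i=\fl{\min\{r_iv_i,b_i\}},\qquad
\sigma_i=\Big\lfloor\min\Big\{\frac{v_i}{4},\frac{b_i}{4(m-r_i)}\Big\}\Big\rfloor_2 .
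\]
A present bidder $i$ \emph{dominates} a set of bidders containing her if $\sigma_i\ge\omega_k$ for every other member $k$. Since $4\sigma_i\le\omega_i$, a set has at most one dominating member.

Absent bidders get nothing. For a present bidder $i$, let $W=\max_{k\ne i}\omega_k$. If $W=0$, she gets all units for free. Otherwise, let $e=2\sigma_k$ if some $k$ dominates the set of all bidders other than $i$, and let $e=0$ if nobody does. Note that $e\le W/2$. She gets her best affordable option from the following menu, with ties broken toward the larger quantity.
\begin{center}
\begin{tabular}{l|cccc}
quantity & $0$ & $r_i$ & $r_i+1$ & $m$\\ \hline
price & $0$ & $e$ & $4W$ & $4(m-r_i)W$
\end{tabular}
\end{center}
The menu does not depend on her own bid, so the auction is truthful. It also satisfies consumer sovereignty.

The three successive upgrades cost $e/r_i\le 4W-e\le4W$ per unit. So she gets at least $r_i$ units exactly when $\omega_i\ge e$, and she gets $m$ units exactly when $\sigma_i\ge W$. She gets more than $r_i$ units only if $v_i\ge 7W/2$ and $b_i\ge4W$, which implies $\omega_i>W$. There are two cases.

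\begin{itemize}
\item Some bidder $k$ dominates the set of all bidders. Then she gets $m$ units. Every other present bidder $i$ has $e=2\sigma_k>\omega_i$ and gets nothing.

\item Nobody dominates the set of all bidders. Then nobody gets $m$ units. If bidder $i$ faces $e=2\sigma_k$, then $k$ fails to dominate everyone only because $\omega_i>\sigma_k$. Both numbers are powers of two, so $\omega_i\ge e$. Hence every present bidder gets at least $r_i$ units. At most one has $\omega_i>W$, so at most one gets an extra unit.
\end{itemize}

The allocation is therefore feasible, and at most one unit is unsold when everyone is present. A present bidder loses only in the first case, and $k$ still dominates after she withdraws, so IIA holds. Finally, if all bidders submit the same positive bid $(v,b)$, then $\sigma_i\le\min\{v,b\}/4<\omega_k$ for all $i$ and $k$. The second case applies, and every bidder wins. \qed

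\end{document}
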